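# Three-loop self-dual Euler–Heisenberg Lagrangian of spinor QED: exact field dependence and helicity amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the one-particle irreducible three-loop effective Lagrangian of four-dimensional spinor QED in a constant Euclidean self-dual field of arbitrary strength. It is renormalized on-shell and includes the diagrams with one and with two fermion loops. The result consists of polygamma functions, four one-dimensional integrals of a Whittaker function, and one convergent parameter integral. From it we obtain the three-loop correction to the low energy all '+' four-photon amplitude. We also show that the quenched part is not a polynomial in the 'mother' function of Dunne and Schubert and its derivatives, so that their all-loop conjecture fails at three loops.

## 1 Introduction: QED in constant fields beyond two loops

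The effective Lagrangian of QED in a constant field generates the low energy limits of all photon amplitudes. Its one-loop term is due to Heisenberg and Euler [1], and its two-loop term, a double parameter integral, to Ritus [2]. Dunne and Schubert [3] found that both integrations can be done if the field is self-dual. Put $f^2=\frac14F_{\mu\nu}F_{\mu\nu}$, $a=\alpha/\pi$, and

$$\kappa=\frac{m^2}{2ef},\qquad \xi(\kappa)=-\kappa\Big(\psi(\kappa)-\ln\kappa+\frac1{2\kappa}\Big).$$

For $N_f$ fermions of pole mass $m$, we write the one-particle irreducible Lagrangian as

$$\mathcal L=-\frac{N_fm^4}{8\pi^2\kappa^2}\,W,\qquad W=W_1+aW_2+a^2(W_q+N_fW_f)+\dots\tag{1.1}$$

The result of [3] is

$$W_1'=\xi-\frac1{12\kappa},\qquad W_2=\tfrac14(3\xi^2-\xi').\tag{1.2}$$

It was conjectured there that the quenched Lagrangian can be expressed, at every loop order, through the 'mother' function $\Xi=\int\xi\,d\kappa$ and its derivatives.

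Since then (1.2) has been rederived algebraically [4], and the reducible diagrams, which follow from lower loop orders, have been worked out [5]. Irreducible three-loop diagrams have been computed in 1+1 dimensions, as a substitute for the four-dimensional problem [6]. The massive low energy photon amplitudes are known to two loops [7], and the massless four-photon amplitudes to three [8]. We know of no published result for $W_q$ or $W_f$, or for their leading weak field coefficients.

Our main result is an expression for both functions. It involves two kinds of integrals. Let $w(s)$ be the Whittaker function defined by

$$w''=Vw,\qquad V=\frac14+\frac\kappa s,\qquad w(0)=1,\quad w(\infty)=0,\tag{1.3}$$

and put

$$\beta(s)=\int_s^\infty\frac{w^2}{s'^2}\,ds'=\frac{Vw^2-w'^2}\kappa,\qquad \Upsilon=\int^*\frac{w^2}{s^3}\,ds,\qquad B_j=\int^*s^j\beta^2\,ds.\tag{1.4}$$

The star means that we integrate from $s$ to $\infty$ and let $s\to0$, dropping powers of $1/s$ and of $\ell=\ln(\kappa s)+2\gamma_E-1$. The other integral is

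$$\mathcal X=\frac1{16}\int_0^\infty dT\,e^{-2\kappa T}\Big[\frac{4\kappa^2J_0-4\kappa J_1+J_2}{\sinh^2T}-\frac{24\zeta_3\kappa^2-2}T\Big],\tag{1.5}$$

$$\{J_0,J_1,J_2\}=\int_{\mathbb R^2}d\lambda_1d\lambda_2\int_{z_-}^{z_+}\frac{\sqrt c\;dz}{\sqrt{4z+c(1-z)^2}}\,\{\phi_0,\;c_1\phi_1,\;\phi_2\}.\tag{1.6}$$

Here $\zeta_n=\zeta(n)$, $c_i=\sinh T/(\cosh T+\cosh\lambda_i)$ and $c=c_1c_2$. The upper limit is $z_+=e^{-|\lambda_1-\lambda_2|}$, the lower one is the zero of the radicand in $(-1,0)$, and

$$\phi_0=-\frac{\ln(1-z)}z,\qquad\phi_1=\frac{1-z}z(\phi_0-1),\qquad\phi_2=\tfrac32(1-\phi_1)-\phi_0 .$$

We will show that

$$\boxed{\begin{aligned}W_q\doteq{}&\mathcal X+\frac\kappa4B_0-\frac\Upsilon{16}+\frac98\xi^2\xi'-\frac{3\xi^3}{16\kappa}-\frac{17}{16}\xi^2-\frac18\xi\xi''-\frac\kappa8\Big(\frac{\xi^2}\kappa\Big)''+\frac{\xi'''}{32}+\frac{13}{32}\xi'\\&-\frac{5\xi}{64\kappa}+\frac3{32\kappa^2}+\Big(\frac{13}{32}-\frac32\zeta_3+\pi^2\ln2-\frac58\pi^2\Big)\kappa\xi\end{aligned}}\tag{1.7}$$

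$$\boxed{W_f\doteq\frac\kappa8B_0+\frac{B_1+\xi'}{144}+\frac{7\kappa}{36}B_2-\frac{25}{48}\xi^2-\frac\kappa{24}\xi\xi'+\frac{\kappa^2+2}{48}\xi'^2+\Big(\frac14-\frac{\pi^2}3\Big)\kappa\xi}\tag{1.8}$$

The sign $\doteq$ denotes equality up to a constant and a multiple of $\kappa^2$. These are the charge and vacuum energy renormalizations, fixed by $W\to0$ for $\kappa\to\infty$.

It follows that the low energy all '+' four-photon amplitude equals its one-loop value times

$$1+\frac{25}4a+a^2\Big[\frac{2209}{512}+\frac{11181}{1024}\zeta_3+\frac54\pi^2-2\pi^2\ln2+N_f\Big(\frac23\pi^2-\frac{5375}{1152}-\frac{315}{256}\zeta_3\Big)\Big].\tag{1.9}$$

The square bracket is approximately $16.09+0.43N_f$.

In section 2 we derive an identity for photon exchange and recover the two-loop result. In section 3 we compute the three-loop diagrams up to local counterterms. These are fixed in section 4, using published zero-field results. Section 5 treats the conjecture, and section 6 the amplitudes.

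## 2 Photon exchange and the two-loop Lagrangian

### 2.1 Second order formalism

We absorb $e$ into the fields and set $ef=1$, so that $F^2=-1$, $m^2=2\kappa$ and $[\Pi_\mu,\Pi_\nu]=iF_{\mu\nu}$. The quantum photon $q_\mu$ has the propagator $a\delta_{\mu\nu}/X^2$. As in [9], we square the Dirac operator and keep the chirality whose spin does not couple to the background:

$$H=(\Pi-q)^2+m^2+\sigma^a\eta^a_{\mu\nu}\partial_\mu q_\nu .\tag{2.1}$$

The anti-self-dual 't Hooft matrices $\eta^a$ commute with $F$. Let Tr be $4\pi^2$ times the spin-averaged trace per unit volume. The quenched part of $W$ is then $-\langle{\rm Tr}\ln H\rangle$. The zero modes of the other chirality add $-\frac14\ln\kappa$, with the bare mass [10]. This term affects only charge renormalization.

On the Landau level $n\ge1$, which has weight $n$ in Tr, the operator $\mathcal D=\Pi^2+m^2$ equals $2\omega$, where $\omega=n+\kappa$. Its inverse is

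$$G(x,y)=e^{-\frac i2xFy}\frac{g(s)}{8\pi^2},\qquad g=\frac ws=\sum_n\frac{e^{-s/2}L^1_{n-1}(s)}\omega,\qquad s=\tfrac12(x-y)^2.\tag{2.2}$$

At short distances, with $b=\kappa\ell-\xi$,

$$w=1+bs+\big(\tfrac18+\tfrac12\kappa b-\tfrac34\kappa^2\big)s^2+\dots,\qquad\beta=\frac1s+\frac{\frac14-b^2-\kappa^2}\kappa+\dots\tag{2.3}$$

From now on $L=\ln\kappa$, and $\psi$ without an argument means $\psi(1+\kappa)$. We also use

$$\chi=\kappa\psi-\tfrac12=\kappa L-\xi,\qquad E=\psi-\kappa\psi^2=\frac{\frac14-\chi^2}\kappa .$$

A bar denotes a mass-independent subtraction. For the integrals (1.4) it means that $\ell$ is set to $L$ instead of $0$.

### 2.2 The exchange identity

Consider ${\rm Tr}[e^{ikx}\Psi e^{-ikx}\Psi']$, with photon ends at $x_1,x_3$ and $X=x_1-x_3$. Let $\Pi_1,\Pi_2$ be left and right multiplication of $\Psi$ by $\Pi$, and let $\Pi_3,\Pi_4$ be the same for $\Psi'$. Then $\Pi_4=\Pi_1+k$ and $\Pi_3=\Pi_2+k$. The orbital vertices are $V_1=2\Pi_1+k$ and $V_3=2\Pi_2+k$.

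The magnetic translations $\Pi-Fx$ commute with $\Pi$. So if $\Psi$ absorbs momentum $l$, then

$$\Pi_1-\Pi_2=l+FX\equiv p .$$

With $\mathcal D_i=\Pi_i^2+m^2$ and $\mathcal S=\sum_i\mathcal D_i$, it follows that

$$V_1\cdot V_3=\mathcal S-4m^2-k^2-2p^2,\qquad\mathcal D_2+\mathcal D_4-\mathcal D_1-\mathcal D_3=2k\cdot p .\tag{2.4}$$

The full vertices are $V_1-i\sigma^ak\eta^a$ and $V_3+i\sigma^ak\eta^a$. Their product contains, besides (2.4), the contact term $k^2\sigma^a\otimes\sigma^a$ and terms linear in $\sigma$. Where the position of $\sigma$ along the loop does not matter, the latter add up to $2i\sigma^a\,k\eta^ap$.

### 2.3 Self-energy

Put $l=0$, $k=-i\partial_X$ and $\delta_X\equiv k^2X^{-2}=4\pi^2\delta^4(X)$. Photon tadpoles are scaleless and vanish. The inverse propagator becomes $\mathcal D-a\Sigma$, with

$$\Sigma=(2\mathcal D-4m^2)S+2\,{\rm Tr}\,G-2G+\sigma^a\Sigma^a .$$

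The operators $S$ and $\Sigma^a$ have the kernels $G/X^2$ and $-4(X\eta^aFX)G/X^4$.

Since $\int e^{-s}L^1_{n-1}L^1_{n'-1}\,ds=\min(n,n')$, the subtracted eigenvalue of $S$ is $S_n/4$, where

$$nS_n=\sum_{n'}\frac{\min(n,n')}{\omega'}=-n\psi-\omega h_n,\qquad h_n=\sum_{j=1}^n\frac1{j+\kappa}.$$

In the same way $\sum n/\omega=\chi$ and $\sum\min(n,n')/\omega\omega'=E$, up to linear functions of $\kappa$. The spin-independent part of $\Sigma$ is therefore

$$\Sigma_n=(n-\kappa)S_n+\chi-1/\omega .\tag{2.5}$$

This formula fixes our one-loop mass subtraction. In the zero-field limit it equals $3\kappa L$ on the mass shell $\omega=0$. Comparison with the one-loop pole mass identifies the scheme as $\overline{\rm MS}$ at the scale

$$\ln(m^2/\mu^2)=L+\tfrac43 .\tag{2.6}$$

In this scheme, up to polynomials,

$$\overline W_1'=-\chi,\qquad\overline W_2=\tfrac12{\rm Tr}\,G\Sigma=\tfrac14(\chi^2-2\kappa E+\chi')\doteq\tfrac14(3\chi^2+\chi').\tag{2.7}$$

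Passing to the pole mass adds $-\frac32\kappa L\chi$ to $\overline W_2$, and reproduces (1.2).

## 3 Three-loop self-dual Euler–Heisenberg Lagrangian

### 3.1 Reduction of the quenched diagrams

Put $X=x_1-x_3$, $Y=x_2-x_4$, $\theta=XFY$ and $D=1/(X^2Y^2)$. Let ${\rm Cr}[h]$ be the trace of $G(x_1,x_2)G(x_2,x_3)G(x_3,x_4)G(x_4,x_1)$ with the weight $h(X,Y)$. The phases combine to $e^{-i\theta/2}$.

The operators $k=-i\partial_X$, $l=-i\partial_Y$, $p=l+FX$ and $p'=k-FY$ act on $h$, while $\mathcal D_i$ contracts the $i$-th line. We write ${\rm Tri}[h]={\rm Cr}[\mathcal D_2h]={\rm Cr}[\mathcal D_4h]$. Contracting line 1 or 3 gives the same with $X\cdot Y\to-X\cdot Y$.

The Wick contractions of the $q^4$ term of $-{\rm Tr}\ln H$ give a planar, a seagull and a crossed contribution:

$$\begin{aligned}W_{\rm pl}&=\tfrac12{\rm Tr}(G\Sigma)^2,\\W_{\rm sg}&=4\,{\rm Tr}\,S^2-2\,{\rm Tri}[(V_1\cdot V_4+3k\cdot l)D],\\W_{\rm cr}&={\rm Cr}\big[\{\tfrac14(\mathcal S-M')(\mathcal S-M)-3k^2l^2+(l\eta^ap')(k\eta^ap)\}D\big],\end{aligned}\tag{3.1}$$

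where $M=4m^2-2k^2+2p^2$ and $M'=4m^2-2l^2+2p'^2$. We used (2.4) for each photon, together with $\sigma^a\sigma^a=3$ and $\sigma^a\sigma^b\sigma^a\sigma^b=-3$. The traces of three Pauli matrices vanish because two of them are contracted.

The argument leading to (2.4) gives, for the two vertices of the seagull diagram,

$$V_1\cdot V_4=2\mathcal D_4+\mathcal D_1+\mathcal D_3-4m^2-k^2-l^2+k\cdot l-2(X+Y)^2+2kFY-2lFX .$$

Hence

$$W_{\rm sg}=\mathcal T-8t+8\,{\rm Tr}\,SG^2,\tag{3.2}$$

$$t={\rm Tri}[k\cdot l\,D],\qquad\mathcal T={\rm Tri}\Big[\Big(8m^2+8X\cdot Y-\frac{16i\theta}{Y^2}\Big)D+\frac{4\delta_Y}{X^2}\Big].$$

In $W_{\rm cr}$, contracting two adjacent lines gives a photon tadpole. Thus $\mathcal S^2$ may be replaced by the square of the alternating sum in (2.4), and the terms containing $\mathcal S$ give

$$2t-{\rm Tri}\big[(8m^2-16i\theta/Y^2)D\big]-4\,{\rm Tr}\,SG^2 .$$

For the other terms, differentiation yields

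$$\begin{aligned}\tfrac14M'MD={}&(4m^4+8-4i\theta)D-16(\theta^2+i\theta)D^2+2m^2(1-4i\theta D)\Big(\frac1{X^2}+\frac1{Y^2}\Big)+1\\&+2\delta_X\delta_Y-p^2\frac{\delta_Y}{X^2}-p'^2\frac{\delta_X}{Y^2},\\(l\eta^ap')(k\eta^ap)D={}&(k\cdot l)^2D-\delta_X\delta_Y-4D+\big[4i\theta+8\theta^2+8(X\cdot Y)^2\big]D^2 .\end{aligned}$$

We simplify these in three steps.

First, the propagators without their phases are rotation invariant. Averaging over rotations distributes $\theta$ uniformly on $[-A,A]$, where $A^2=X^2Y^2-(X\cdot Y)^2$. The integral of $\partial_\theta[(A^2-\theta^2)e^{-i\theta/2}]$ vanishes, so we may replace

$$\theta^2+(X\cdot Y)^2\;\to\;X^2Y^2-4i\theta .$$

Second, (2.4) gives ${\rm Cr}[k\cdot p\,h]=2\,{\rm Tri}[h]$ for $h$ odd in $X\cdot Y$. We apply this to

$$k\cdot p\,(X\cdot Y\,D)=i\theta D-4(X\cdot Y)^2D^2,\qquad k\cdot p\,(k\cdot l\,D)=(k\cdot l)^2D-4i\theta D^2 .$$

Third, in the contact terms we use (2.4) backwards:

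$$2\,{\rm Cr}[p^2\delta_Y/X^2]=4\,{\rm Tri}[\delta_Y/X^2]-4m^2C_0-C_1-C_2,$$

$$C_0={\rm Cr}[\delta_Y/X^2],\qquad C_1={\rm Cr}[V_1\cdot V_3\,\delta_Y/X^2],\qquad C_2={\rm Cr}[\delta_X\delta_Y].$$

The triangles in $W_{\rm cr}$ now add up to $-\mathcal T+4t-4\,{\rm Tr}\,SG^2$. So $\mathcal T$ cancels against (3.2), and the sum of the quenched diagrams is

$$\tfrac12{\rm Tr}(G\Sigma)^2+4\,{\rm Tr}\,SG^2-4t+{\rm Cr}\Big[\frac{4m^2}{X^2}+1\Big]+4m^2C_0+C_1-C_2+\overline{\mathcal X},\tag{3.3}$$

$$\overline{\mathcal X}={\rm Cr}\big[(4m^4-4)D-16m^2\,i\theta D/Y^2+24\,i\theta D^2\big].\tag{3.4}$$

### 3.2 Landau level sums

The first four terms of (3.3) are sums over levels. The coefficients of their large-$n$ divergences lie in the span of $\chi^2,\kappa\chi,\chi,\kappa^2,\kappa,1$. We write $\simeq$ for equality modulo this span, so that the choice of cutoff is immaterial.

We cut off at $n=N$ and drop powers and logarithms of $N+\kappa_+$, where $\kappa_+=\kappa+\frac12$. Summation by parts and Euler's sum give

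$$\begin{gathered}\sum1=-\kappa_+,\qquad\sum\omega=-\tfrac12\kappa_+^2,\qquad\sum\frac1\omega=-\psi,\qquad\sum h_n=\kappa_+-\frac\psi2,\\\sum\omega h_n=\frac\psi8+\frac{\kappa_+^2}4-\frac{\kappa_+}2+\frac1{48},\qquad\sum\frac{h_n}\omega=\frac{\psi^2+\psi'}2,\qquad\sum\frac{h_n}n=\frac{\psi^2-\psi'}2+\zeta_2,\\\sum h_n^2=\frac{\psi^2}2-2\kappa_+,\qquad\sum\omega h_n^2=-\frac{\psi^2}8-\frac\psi6-\frac{\kappa_+^2}4+\kappa_+-\frac1{48}.\end{gathered}\tag{3.5}$$

The only further sum needed is $\sum h_n^2/n$. Evaluating $16\,{\rm Tr}\,S^2$ in position space and in the Landau basis relates it to $\overline\Upsilon$:

$$\overline\Upsilon\simeq\sum nS_n^2\simeq\kappa^2\sum h_n^2/n-E/2 .$$

The spin-independent planar term is $\frac18\sum n\Sigma_n^2/\omega^2$. Leaving out the term $-1/\omega$ of (2.5) for the moment, partial fractions and (3.5) give

$$\frac18\sum\frac n{\omega^2}\big[(n-\kappa)S_n+\chi\big]^2\simeq\frac18\big[\overline\Upsilon+(1-9\chi^2)\chi'\big].\tag{3.6}$$

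Among the terms left out, $-\frac14\sum nS_n/\omega^2$ cancels $4\,{\rm Tr}\,SG^2$. The others combine with the fourth term of (3.3) into

$$\frac\kappa4\sum_{n,n'}\frac{\min(n,n')}{\omega^2\omega'^2}+\frac14\sum\frac{n(2\kappa S_n-\chi)}{\omega^3}+\frac3{16}\sum\frac n{\omega^4}=\frac\kappa8E''-\frac18\chi\chi''-\frac1{32}\chi'''.\tag{3.7}$$

For the spin term we expand $\Sigma^a$ in the orthogonal kernels $(X\eta^aFX)e^{-s/2}L^3_{n-2}$, which act within level $n$. This gives

$$\tfrac12{\rm Tr}(G\Sigma^a)^2=\frac18\sum_{n\ge2}\frac{e_n^2}{n(n^2-1)}\simeq-\frac{\chi'}{32},\qquad e_n=\frac1\omega\sum_{j=1}^n\frac{j(n-j)}{j+\kappa}.\tag{3.8}$$

The last step is two summations by parts, using $e_{n+1}-e_n=n(n+1)/[2\omega(\omega+1)]$.

Finally $t=4\,{\rm Tr}\,GR_\mu R_\mu^\dagger$, where $R_\mu$ has the kernel $X_\mu G/X^4$. We expand it in the kernels $X_\mu e^{-s/2}L^2_{n-1}$, which connect the levels $n$ and $n+1$. The coefficients involve

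$$r_n=\sum_{j\le n}jS_j=-\tfrac12\big[n(n+1)(\psi-\tfrac12)+\omega(\omega+1)h_n+n(1-\kappa)\big],$$

and (3.5) gives

$$t=\frac1{32}\sum\Big(\frac1\omega+\frac1{\omega+1}\Big)\frac{r_n^2}{n(n+1)}\simeq\frac{3\overline\Upsilon+\chi E}{64}.\tag{3.9}$$

### 3.3 Contact terms

Put $x_2=x_4=0$. Then $C_0$ is the Coulomb energy of the radial density $g^2=-\beta'$. In $C_1$ we have $V_1\cdot V_3=x_1\cdot x_3$ and $x_\mu g^2=-\partial_\mu\beta$, so partial integration removes the photon propagator. Therefore

$$4m^2C_0\simeq\frac\kappa4\overline B_0,\qquad C_1-C_2=\frac1{16}\int s(\beta^2-\beta'^2)\,ds .$$

By (1.3), $\beta$ obeys

$$(s^2\beta')''=(s^2+4\kappa s)\beta'+2\kappa\beta .\tag{3.10}$$

It follows that $s(\beta^2-\beta'^2)$ is the derivative of $2\beta ww'+w^4/2s^2+\frac12(s^2+4\kappa s)\beta^2$. With (2.3),

$$C_1-C_2\simeq-\tfrac18\chi E .\tag{3.11}$$

### 3.4 The crossed integral

The integral (3.4) has no subdivergences. We introduce proper times $t_1,\dots,t_4$ with sum $T$, and put $\tau_1=t_1+t_2$, $\tau_2=t_2+t_3$, $u=t_1+t_3$. Up to its phase, the heat kernel is $(4\pi\sinh t)^{-2}e^{-\frac s2\coth t}$. The Gaussian integrations give

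$${\rm Cr}\big[\{1,i\theta\}\,e^{-\frac12(\alpha_1X^2+\alpha_2Y^2)}\big]=\int\frac{d^4t\;e^{-2\kappa T}}{4\sinh^2T}\Big\{\frac1{\mathcal N^2},\frac{2\Delta}{\mathcal N^3}\Big\},$$

where $\mathcal N=1+\alpha_1c_1+\alpha_2c_2+\alpha_1\alpha_2\Delta$ and

$$c_i=\frac{2\sinh\tau_i\sinh(T-\tau_i)}{\sinh T},\qquad\Delta=2-2\,\frac{\cosh(t_2-t_4)\sinh u+\cosh(t_1-t_3)\sinh(T-u)}{\sinh T}.\tag{3.12}$$

Put $z=1-\Delta/c$. Integrating over $\alpha_1,\alpha_2$ replaces the three weights in (3.4) by

$$D\to\frac{\phi_0}{4c},\qquad\frac{i\theta D}{Y^2}\to\frac{c_1\phi_1}{8c},\qquad i\theta D^2\to\frac{1-\phi_1}{16c}.$$

At fixed $T,\tau_1,\tau_2$, (3.12) has the form

$$\Delta=2-v_+e^{-u}-v_-e^u,\qquad v_+v_-=1-c,\tag{3.13}$$

so that $|du|=\sqrt c\,|dz|/\sqrt{4z+c(1-z)^2}$.

Now put $e^{\lambda_i}=\sinh\tau_i/\sinh(T-\tau_i)$. Then $c_i$ takes the form given in section 1, and $d^4t=\frac c8\,dT\,d\lambda_1d\lambda_2\,du$. At the two ends of the $u$ interval $z=e^{-|\lambda_1\pm\lambda_2|}$, and in between $z$ descends to $z_-$. The two branches contribute equally, by $\lambda_2\to-\lambda_2$. This gives (1.6).

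For small $T$ we have $J_0\approx6\zeta_3T$ and $J_2\approx-2T$, as computed in (6.2). Hence

$$\overline{\mathcal X}\doteq\mathcal X+\big(\tfrac18-\tfrac32\zeta_3\kappa^2\big)L .\tag{3.14}$$

Adding the results of sections 3.2 to 3.4, we obtain

$$\overline W_q=\overline{\mathcal X}+\frac\kappa4\overline B_0-\frac{\overline\Upsilon+3\chi E}{16}-\frac98\chi^2\chi'+\frac3{32}\chi'+\frac\kappa8E''-\frac18\chi\chi''-\frac{\chi'''}{32}+\text{counterterms}.\tag{3.15}$$

### 3.5 Two fermion loops

For $X\neq0$, the vertices of section 2.2 give a polarization tensor equal to $2N_f/(8\pi^2)^2$ times

$$4\partial_\mu g\,\partial_\nu g-(FX)_\mu(FX)_\nu\,g^2-\delta_{\mu\nu}\Box g^2=(k^2\delta_{\mu\nu}-k_\mu k_\nu)\pi_1+(Fk)_\mu(Fk)_\nu\,\pi_2 .$$

Comparing coefficients, $\pi_1''=4g'^2$ and $\pi_2''=g^2$. The decaying solutions are

$$\pi_2=\int_s^\infty\beta\,ds'=\xi'-3-\ell+\dots,\qquad\varpi\equiv\pi_1+\pi_2=\tfrac23\big[(s\beta')'-(s+4\kappa)\beta\big].$$

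The small-$s$ value of $\pi_2$ follows from $(w\,\partial_\kappa w'-w'\partial_\kappa w)'=w^2/s$.

The transverse eigenvalues of the tensor are $k^2\pi_1$, twice, and $k^2\varpi$. The factors $k^2$ cancel both photon propagators of the ring diagram, so by Parseval's theorem

$$\overline W_f=-\frac1{32}\overline{\mathcal Z}+\text{counterterms},\qquad\mathcal Z=\int^*s\,(2\pi_1^2+\varpi^2)\,ds .\tag{3.16}$$

Let $U=(s^2\beta')'-(s^2+4\kappa s)\beta$. By (3.10),

$$U'=-2(s+\kappa)\beta,\qquad s\varpi=\tfrac23(U-s\beta'),\qquad(s^2\varpi)'=-2s(s+2\kappa)\beta .$$

These relations supply primitives of $s\beta$, $s^2\beta$ and $s\varpi$. Partial integration then reduces $\mathcal Z$ to $-4\kappa B_0-\frac29B_1-\frac{28}9\kappa\int U\beta$. Multiplying (3.10) by $s\beta$ reduces $\int U\beta$ to $2B_2$. Including the boundary terms from (2.3),

$$\mathcal Z\doteq-4\kappa B_0-\tfrac29B_1-\tfrac{56}9\kappa B_2+\tfrac{10}3\xi^2+52\kappa\xi+\tfrac{38}9\xi'+\tfrac43\kappa\xi\xi'-\tfrac23(\kappa^2+2)\xi'^2 .\tag{3.17}$$

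## 4 Renormalization

### 4.1 Form of the counterterms

To justify the four-dimensional manipulations above, use the photon propagator $D_\epsilon=1/(k^2)^{1+\epsilon}$ and a gauge invariant regulator for the fermion loops. The identities (2.4) hold for any photon propagator, so the reduction can be carried out at finite $\epsilon$.

Each resulting integral is a subtracted integral, in which we may set $\epsilon=0$, plus graphs in which a divergent subgraph has been shrunk to a local vertex. A change of subtraction prescription changes only the coefficients of those graphs. Power counting leaves four kinds.

1. The whole diagram gives $1$ and $\kappa^2$.
2. A two-loop self-energy gives $\kappa\chi$.
3. A one-loop subgraph with four matter legs gives $\chi^2$.
4. A one-loop vertex, wave function or polarization subgraph leaves a two-loop diagram with a numerator of dimension two. By (2.4) and (1.3), this is a combination of $\int(k^2D_\epsilon)g^2$ and $\int X^2D_\epsilon g^2$. At $\epsilon=0$ these give $\chi^2$ and $\chi'$.

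The one-loop mass subtraction is already contained in (2.5). In the quenched diagrams, subgraphs with only photon legs leave scaleless integrals.

The coefficients in case 4 have at most simple poles. A pole multiplying the second integral cannot occur, since nothing could cancel it. A pole multiplying the first could cancel against case 3. It would leave behind the $O(\epsilon)$ part of that integral, which is a multiple of $\overline\Upsilon$.

The terms $\chi$ and $\kappa$ admitted in section 3.2 are absent, since the weak field expansion is even in $f$. The counterterms in (3.15) and (3.16) therefore have the form

$$A_0\overline\Upsilon+A_1\chi^2+A_2\kappa\chi+A_3\chi',\tag{4.1}$$

with pure numbers $A_i$.

### 4.2 Matching at zero field

From the $1/s$ terms of the integrands, with $b=\kappa\ell-\xi$,

$$\begin{aligned}\overline\Upsilon&=\Upsilon-\int_0^Ld\ell\,\big(b^2+\kappa b+\tfrac14-\tfrac32\kappa^2\big),\\\kappa\overline B_0&=\kappa B_0-\int_0^Ld\ell\,\big(\tfrac12-2b^2-2\kappa^2\big),\\\overline{\mathcal Z}&=\mathcal Z-\int_0^Ld\ell\,\big[8b^2-8\kappa b+60\kappa^2+2+\tfrac83(\ell-\xi')\big].\end{aligned}\tag{4.2}$$

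The unbarred integrals have large-$\kappa$ expansions without logarithms (section 6).

The terms of order $\kappa^2$ must reproduce the three-loop $\overline{\rm MS}$ vacuum energy. We take it from eq. (4.36) of [11], with $C_F=T_F=N_c=N_q=1$ and $C_G=0$. With $\Lambda=\ln(m^2/\mu^2)$, and up to constants, it states that

$$\frac{32\overline W_q}{\kappa^2}\to-24\Lambda^3+63\Lambda^2-\big(48\zeta_3+\tfrac{121}2\big)\Lambda,\qquad\frac{32\overline W_f}{\kappa^2}\to\tfrac83\Lambda^3-\tfrac{52}3\Lambda^2+\tfrac{286}3\Lambda .$$

Inserting (2.6), we compare coefficients:

| | $\kappa^2L^3$ | $\kappa^2L^2$ | $\kappa^2L$ |
|---|---|---|---|
| $\overline W_q$ from [11] | $-\frac34$ | $-\frac{33}{32}$ | $-\frac{41}{64}-\frac32\zeta_3$ |
| (3.15) without counterterms | $-\frac34$ | $-\frac{35}{32}$ | $\frac{13}{32}-\frac32\zeta_3$ |
| $\overline W_f$ from [11] | $\frac1{12}$ | $-\frac5{24}$ | $\frac{95}{48}$ |
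| (3.16) without counterterms | $\frac1{12}$ | $-\frac18$ | $\frac{15}8$ |

Hence

$$(A_0,A_1,A_2)_q=\big(0,\tfrac1{16},-\tfrac{67}{64}\big),\qquad(A_0,A_1,A_2)_f=\big(0,-\tfrac1{12},\tfrac5{48}\big).\tag{4.3}$$

Both leading logarithms and the $\zeta_3$ term agree without adjustment.

### 4.3 On-shell scheme

The $\overline{\rm MS}$ mass $\bar m$ and the pole mass $m$ satisfy [12]

$$\frac{\bar m(m)}m=1-a+a^2(d_q+N_fd_f),\qquad-\frac{d\ln\bar m}{d\ln\mu^2}=\frac34\bar a+\Big(\frac3{32}-\frac5{24}N_f\Big)\bar a^2,$$

$$d_q=\frac7{128}-\frac34\zeta_3+\frac{\pi^2}2\ln2-\frac{5\pi^2}{16},\qquad d_f=\frac{143}{96}-\frac{\pi^2}6 .$$

At the scale (2.6) the running coupling is $\bar a=a-\frac13N_fa^2(L+\frac43)$, and so

$$\ln\frac{\bar\kappa}\kappa=\frac32aL+a^2\Big[\frac3{16}L+2d_q-\frac34+N_f\Big(2d_f-1-\frac{13}{12}L-\frac14L^2\Big)\Big].\tag{4.4}$$

Substituting in (2.7), the on-shell three-loop coefficients are

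$$\begin{aligned}&\overline W_q+\tfrac32\kappa L\,\overline W_2'-\tfrac98\kappa^2L^2\chi'-\big(\tfrac98L^2+\tfrac3{16}L+2d_q-\tfrac34\big)\kappa\chi,\\&\overline W_f-\tfrac13\big(L+\tfrac43\big)\overline W_2+\big(\tfrac14L^2+\tfrac{13}{12}L+1-2d_f\big)\kappa\chi .\end{aligned}\tag{4.5}$$

Now insert $\chi=\kappa L-\xi$, (3.14), (4.2) and (4.3). Every term containing both $L$ and $\xi$, or a derivative of $\xi$, cancels identically in $\kappa$. This is required for a finite on-shell Lagrangian and was not imposed.

It remains to fix $A_3$. In the quenched part, the logarithm of order $\kappa^0$ left in (4.5) is $(\frac1{16}+A_3)L$. The zero mode term $-\frac14\ln\bar\kappa$ adds $-\frac3{64}L$. The total must be the $a^2$ term of

$$-\tfrac12\big(\tfrac13+\tfrac14a-\tfrac1{32}a^2\big)L,$$

where the bracket is the quenched beta function $a^{-2}\,da/d\ln\mu^2$ [13]. Thus $A_3=0$, and (3.15) already contains Rosner's three-loop coefficient. Setting $L=0$ in the first line of (4.5) now gives (1.7).

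In the ring diagram, $A_3$ comes only from the polarization subgraphs, and is fixed by the on-shell charge. At zero field $\int^*s\,\pi_1\,ds=-\frac{10}9$. The finite part of $3\pi_1+\pi_2$ at the origin is $\doteq6\xi^2-2\xi'+6\kappa\xi$. Subtracting the form factor at $k=0$ therefore adds $-\frac5{36}(3\xi^2-\xi')$ to $-\mathcal Z/32$, apart from a mass counterterm. The $\xi^2$ term agrees with (4.3), and the $\xi'$ term gives $A_3=-\frac1{36}$. The second line of (4.5) becomes

$$W_f\doteq-\frac{\mathcal Z}{32}-\frac5{36}(3\xi^2-\xi')+\Big(\frac{15}8-\frac{\pi^2}3\Big)\kappa\xi .$$

With (3.17), this is (1.8).

## 5 Landau poles and the mother function

We now show that $W_q$ is not a polynomial in $\Xi$ and its derivatives, even if the coefficients may be rational in $\kappa$ and polynomial in $\ln\kappa$.

By (2.2), $\overline W_q$ is meromorphic, with poles of order at most four at $\kappa=-n$. Let $R_n$ be the coefficient of $(\kappa+n)^{-4}$, and put $R(T)=\sum R_ne^{-2nT}$.

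If $W_q$ had the conjectured form, then by (4.5) so would $\overline W_q$. Since $\overline W_q$ is single-valued, continuation around $\kappa=-1$ and $\kappa=0$ eliminates $\Xi$ and $\ln\kappa$. What remains is a polynomial in $\psi,\psi',\dots$ with rational coefficients. For large $n$, $R_n$ would then be a polynomial in harmonic numbers with coefficients rational in $n$. Generating functions of such sequences are iterated integrals of elementary functions, so $R$ would be Liouvillian. We show that it is not.

Since $\overline\Upsilon$ has only double poles, only $\overline{\mathcal X}$ and $C_0$ matter. Their quartic poles come from the terms $\prod_ie^{-2nt_i}$ of the proper-time integrand. We select these by averaging over the imaginary parts of $u,\tau_1,\tau_2$.

By (3.13), the $u$ average of $1/(1-yz)$ is $\sqrt c/\sqrt{4y+c(1-y)^2}$. Therefore

$$\phi_0\to\ln(1+\sqrt c),\qquad\phi_1\to\frac2{\sqrt c}-\frac2c\ln(1+\sqrt c),\qquad\frac1\Delta\to\frac1{2\sqrt c}.$$

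By Laplace's integral, the $\tau_i$ average of $c_i^\nu$ is the Legendre function $P_\nu(\gamma)$, where $\gamma=\coth T$.

Let $\mathcal M$ be the span of $P_{-1/2}^2$, $P_{-1/2}P_{1/2}$ and $P_{1/2}^2$ over the rational functions of $\gamma$. Write $\equiv$ for equality modulo $\mathcal M$ and Liouvillian functions. The integrand of $C_0$ is proportional to $1/(c_2\Delta)$, so its contribution lies in $\mathcal M$. At the poles, $2\kappa$ acts as $\partial_T$, which we denote by a dot. Hence

$$64R\equiv\partial_T^2\frac{j_{00}}{\sinh^2T}+4\,\partial_T\frac{j_{01}}{\sinh^2T}+\frac{3j_{11}-j_{00}}{\sinh^2T},\tag{5.1}$$

where the Mellin representation of $\ln(1+\sqrt c)$ gives

$$j_{rs}=\frac1{2i}\int_{{\rm Re}\,\nu=1/4}\frac{d\nu}{\nu\sin2\pi\nu}\,P_{\nu-1-r}P_{\nu-1-s}.$$

With $\nabla f_\nu=f_\nu-f_{\nu-1}$, the Legendre recurrences imply

$$\begin{aligned}P_{\nu-1}P_{\nu-2}+(\partial_T-\gamma)P_{\nu-1}^2&=-\nu\nabla[P_\nu P_{\nu-1}],\\P_{\nu-2}^2-\gamma P_{\nu-1}P_{\nu-2}&=\nu\nabla[(\nu-1)(P_{\nu-1}^2-P_\nu P_{\nu-2})],\\\partial_T^2P_{\nu-1}^2&=2\nu\nabla[\nu P_\nu(P_\nu-\gamma P_{\nu-1})].\end{aligned}$$

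After a shift of the contour, the right-hand sides leave only residues at $\nu=0$ and $\nu=-\frac12$. For $j=j_{00}$, the third identity gives $\ddot j=\frac12P_{-1/2}(P_{-1/2}-\gamma P_{1/2})$. This integrates to

$$\dot j=\tfrac12\big(\gamma P_{-1/2}^2-1\big).\tag{5.2}$$

The first two identities give $j_{01}\equiv\gamma j$ and $j_{11}\equiv\gamma^2j$. Inserting these in (5.1),

$$64R\equiv-\frac{3\gamma^2-1}{\sinh^2T}\,j .$$

The function $P_{-1/2}$ is a complete elliptic integral, and its equation has the differential Galois group $SL_2$ [14]. So the three generators of $\mathcal M$ are independent, and no nonzero element of $\mathcal M$ is Liouvillian. If $R$ were Liouvillian, then by (5.2) $\frac\gamma2P_{-1/2}^2$ would be the derivative of some $u_1P_{-1/2}^2+u_2P_{-1/2}P_{1/2}+u_3P_{1/2}^2$ in $\mathcal M$. This means

$$\dot u_1+\gamma u_1+\tfrac12u_2=\tfrac12\gamma,\qquad\dot u_2=u_1-u_3,\qquad\dot u_3-\gamma u_3=\tfrac12u_2,$$

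with $\partial_T=(1-\gamma^2)\partial_\gamma$.

The matrix of this system is nilpotent at $\gamma=\pm1$, so a rational solution must be polynomial. If $u_3=0$, then $u_2=u_1=0$, and the first equation fails. If $u_3$ has degree $d\geq0$, then $u_2$ has degree $d+1$ and $u_1$ has degree $d+2$. The left side of the first equation then has degree $d+3$, so it fails again. Hence $R$ is not Liouvillian, which proves the claim.

## 6 The all '+' helicity amplitudes at three loops

The irreducible low energy all '+' $N$-photon amplitude is a loop-independent kinematic factor times the coefficient of $\kappa^{-N}$ in $W$ [3]. The two expansions below apply to any $N$. We carry them out for $N=4$, where reducible diagrams do not contribute.

### 6.1 The crossed integral

We have $c(1+z_+)^2/4z_+\le\sinh^2T$. For small $T$, the $z$ integral in (1.6), written as half an integral around the circle $|z|=z_+$, can therefore be expanded in $c$:

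$$\sum_k\binom{-1/2}kc^{k+1/2}\sum_j\frac{\phi_{kj}\,z_+^{j+1/2}}{2j+1},\qquad\phi(z)\Big[\frac{(1-z)^2}{4z}\Big]^k=\sum_j\phi_{kj}z^j .$$

We expand the $c_i$ in $v=\sinh^2(T/2)$. The $\lambda$ integrals then take the form

$$\int d\lambda_1d\lambda_2\,\frac{z_+^{j+1/2}}{\cosh^{2r+1}\frac{\lambda_1}2\,\cosh^{2s+1}\frac{\lambda_2}2}=8\big[\rho_r\rho_s\,\psi'(j+1)\big]_-.\tag{6.1}$$

Here $\rho_0=1$ and $\rho_{r+1}/\rho_r=2(r-j)(r+j+1)/[(2r+1)(r+1)]$. The bracket $[\;]_-$ removes the polynomial part at large $j$. The case $r=s=0$ is elementary. The others follow because $\cosh^{-2r-3}$ is a combination of $\cosh^{-2r-1}$ and its second derivative.

Define $[rs]_k=\frac12\sum_j\phi_{kj}[\rho_r\rho_s\psi'(j+1)]_-/(2j+1)$ and $Q=\frac34[02]_0+\frac14[11]_0$. Then

$$\begin{aligned}J_{0,2}&=8\sinh T\,\big\{[00]_0-v\big([01]_0+\tfrac12[11]_1\big)+v^2\big(Q-\tfrac12[11]_1+\tfrac32[12]_1+\tfrac38[22]_2\big)+\dots\big\},\\J_1&=4\sinh^2T\,\big\{[01]_0-v\big(2Q+\tfrac12[12]_1\big)+\dots\big\}.\end{aligned}$$

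By partial fractions, the sums reduce to $\sum_{j\ge0}\psi'(j+1)/(2j+1)=\frac74\zeta_3$ and $\sum_{j\ge0}\psi'(j+1)/(j+1)=2\zeta_3$. The values needed are:

| | $\phi_0$ | $\phi_1$ | $\phi_2$ |
|---|---|---|---|
| $[00]_0$ | $\frac34\zeta_3$ | | $-\frac14$ |
| $[01]_0$ | $\frac78\zeta_3-\frac12$ | $\frac34\zeta_3-\frac23$ | $\frac94-2\zeta_3$ |
| $[11]_1$ | $\frac{17}{12}-\frac{13}8\zeta_3$ | | $\frac{59}{10}\zeta_3-\frac{209}{30}$ |
| $Q$ | $\frac{77}{128}\zeta_3-\frac{59}{192}$ | $\frac{217}{96}-\frac{111}{64}\zeta_3$ | |
| $[12]_1$ | $-\frac7{32}\zeta_3-\frac{43}{432}$ | $\frac{789}{80}\zeta_3-\frac{1447}{120}$ | |
| $[22]_2$ | $\frac{8047}{2160}-\frac{491}{160}\zeta_3$ | | |

They give

$$\begin{aligned}J_0&=6\zeta_3T+\big(\tfrac78\zeta_3-\tfrac5{12}\big)T^3+\big(\tfrac{137}{11520}-\tfrac7{512}\zeta_3\big)T^5+\dots,\\J_1&=\big(3\zeta_3-\tfrac83\big)T^2+\big(\tfrac{223}{360}-\tfrac{37}{80}\zeta_3\big)T^4+\dots,\\J_2&=-2T+\big(\tfrac{32}{15}-\tfrac{19}{10}\zeta_3\big)T^3+\dots\end{aligned}\tag{6.2}$$

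### 6.2 The radial integrals

Put $M_j=\int^*w^4s^{-j}ds$. Partial integration with $\kappa\beta w^2=\frac43Vw^4-\frac1{12}(w^4)''$ gives

$$\begin{gathered}\kappa B_0\doteq\tfrac23M_1+\tfrac83\kappa M_2-\tfrac13M_3+5\xi^2-3\kappa\xi,\\B_1\doteq\frac{M_0-\xi}{3\kappa}+\tfrac43M_1,\qquad\kappa B_2\doteq\tfrac29M_{-1}+\tfrac89\kappa M_0 .\end{gathered}$$

A Liouville transformation maps (1.3) to its zero-field form. With $r=\kappa s$,

$$w=\frac{w_0(y)}{\sqrt{dy/dr}},\qquad w_0=2\sqrt y\,K_1(2\sqrt y),\qquad y=r+\Big(\frac1{12\kappa^2}-\frac1{120\kappa^4}\Big)r^2-\frac{r^3}{720\kappa^4}+\dots$$

After changing variables to $y$, also in the cutoff, each order in $\kappa^{-2}$ is a finite sum of moments of $w_0$. We need $\int^*w_0^2\,dy/y=-2$ and $\int^*w_0^2\,dy/y^2=-1$. The quartic moments follow by partial integration from $\int_0^\infty xK_0^4\,dx=\frac78\zeta_3$ [15]:

| $j$ | $2$ | $1$ | $0$ | $-1$ |
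|---|---|---|---|---|
| $\int^*w_0^4y^{-j}dy$ | $7\zeta_3-2$ | $-\frac{11}8-\frac{21}{16}\zeta_3$ | $\frac{53}{128}-\frac{63}{256}\zeta_3$ | $\frac{201}{512}-\frac{315}{1024}\zeta_3$ |

Together with (6.2), these give the following coefficients of $\kappa^{-2}$:

| $\mathcal X$ | $\Upsilon$ | $\kappa B_0$ | $B_1$ | $\kappa B_2$ |
|---|---|---|---|---|
| $\frac{5783}{81920}\zeta_3-\frac{4471}{122880}$ | $-\frac{77}{1440}$ | $\frac{43}{1280}-\frac{77}{512}\zeta_3$ | $\frac7{128}\zeta_3-\frac{23}{192}$ | $\frac{35}{512}\zeta_3-\frac{67}{768}$ |

We insert them in (1.7) and (1.8), along with $\xi=\frac1{12\kappa}-\frac1{120\kappa^3}+\dots$. Dividing by the one-loop coefficient $\frac1{240}$ gives (1.9).

## 7 Conclusions

We have extended the self-dual Euler–Heisenberg Lagrangian of spinor QED from two loops to three, exactly in the field strength. The exchange identity (2.4) reduces all diagrams to Landau level sums, radial integrals, and one crossed integral without subdivergences. The remaining local constants follow from published zero-field results and the on-shell conditions.

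The calculation passes several checks. It reproduces the leading logarithms and the $\zeta_3\ln m$ term of the three-loop vacuum energy, as well as the quenched three-loop beta function, without finite counterterms for any of them. All logarithms beyond order $f^2$ cancel on-shell.

As an application we obtained the $O(\alpha^2)$ correction to low energy light-by-light scattering with equal helicities. The amplitude with two helicities of each sign requires going beyond self-dual fields and is not determined here.

The closed form found at two loops does not persist. At three loops the Landau poles involve the integral (5.2) of a squared complete elliptic integral, which no polynomial in the mother function and its derivatives can produce.
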